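\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cnj}{Conjecture}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\def\theenumi{\roman{enumi}}
\def\labelenumi{(\theenumi)}
\def \CC {{\mathbb C}}
\def \ZZ {{\mathbb Z}}
\def \PP {{\mathbb P}}
\def \g {{\mathfrak g}}
\def \m {{\mathfrak m}}
\def \gs {{\mathfrak{sl}}}
\def \O {{\mathcal O}}
\def \B {{\mathcal B}}
\def \I {{\mathcal I}}
\def \K {{\mathcal K}}
\def \R {{\mathbf R}}
\def \tr {{\rm tr}}
\def \Sym {{\rm Sym}}
\def \Spec {{\rm Spec}\,}
\def \Hom {{\rm Hom}}

\title{Weyl Modules at Du Val Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characters of all local Weyl modules of $\gs_2\otimes A$ at a Du Val
singularity of $\Spec A$. In every type, $A$, $D$ or $E$, the module with highest weight $n$ has
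dimension $\binom{2n}{n}$ and weight multiplicities $\binom{n}{k}^2$. The same numbers form the
Hilbert--Samuel functions of the symmetric powers of the singularity. The multiplicities of
these symmetric powers characterize Du Val points among all normal surface singularities.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be the coordinate ring of an affine scheme with a marked point. For every $n\ge 0$ the Lie
algebra $\gs_2\otimes A$ has a largest finite-dimensional module generated by a highest weight
vector of weight $n$ concentrated at this point. This is the local Weyl module $W^A(n)$ of
\cite{CP}, \cite{FL}. It depends only on the formal neighborhood of the point.

Loktev \cite{L} proposed to study the characters of these modules as invariants of singularities.
His conjecture predicts that, for fixed $k$ and large $n$, the multiplicity of the weight $n-2k$ is a
polynomial in $n$ of degree $k\dim A$. The characters have been computed for smooth curves, for
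smooth surfaces and for the node. To our knowledge they have not been computed for any singular surface.

The natural first candidates are the Du Val singularities $\CC^2/\Gamma$, where
$\Gamma\subset SL_2(\CC)$ is a nontrivial finite subgroup. Their Weyl modules are built from the
diagonal coinvariants of the wreath product $\Gamma^n\rtimes\Sigma_n$. Haiman's theorem \cite{H3},
which settles the smooth case, does not extend to these groups in the expected form. Already for the
Weyl groups of type $B$, the coinvariants are in general larger than the predicted $(2n+1)^n$
(see \cite{H1}, \cite{AG}). The quotients constructed in \cite{G} and \cite{V} give lower bounds,
and the determinantal component in type $B$ is studied in \cite{O}.

We show that the Weyl modules nevertheless have a simple character, which is the same for all $\Gamma$.
It appears in the last row of the table.

\medskip
\noindent
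{\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
point & $\dim W^A(n)$ & $\dim W^A(n)^{n-2k}$ & reference \\
\hline\hline
smooth curve & $2^n$ & $\binom{n}{k}$ & \cite{CP} \\
\hline
node, $n\ge 2$ & $2^n+(n-1)2^{n-2}$ & $\binom{n}{k}+(n-1)\binom{n-2}{k-1}$ & \cite{Ku} \\
\hline
smooth surface & $\frac{1}{n+1}\binom{2n+2}{n}$ & $\frac{1}{n+1}\binom{n+1}{k}\binom{n+1}{n-k}$ &
\cite{FL}, \cite{H3} \\
\hline
Du Val point & $\binom{2n}{n}$ & $\binom{n}{k}^2$ & Theorem~\ref{tweyl} \\
\hline
\end{tabular}}

\bigskip

Thus the Catalan and Narayana numbers of type $A$ are replaced by those of type $B$, even at a
singularity of type $E_8$. Loktev's polynomiality holds here for $\gs_2$ with no restriction on $n$.

The proof does not use Haiman's theorem or Procesi bundles. We realize the weight space of weight
$n-2k$ as the space of functions on a local complete intersection that is finite over a quiver variety of
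dimension $2k$. This variety does not depend on $n$, and polynomiality in $n$ follows. Serre duality
and the Weyl group symmetry $k\leftrightarrow n-k$ then determine the polynomial.
A degeneration of the same complete intersection computes the Hilbert--Samuel function of the $k$-th
symmetric power of the singularity.

Two of the tools are borrowed. Resolving a punctual Hilbert scheme by a Koszul complex of tautological
bundles is Haiman's idea \cite{H2}, \cite{H3}. Our vanishing theorem is proved by the weight argument of
Teleman \cite{T}, see also \cite{HL}. For a smooth surface, character identities that exchange $k$
and $n-k$ in a similar way occur in \cite{Hg} and \cite{ABG}.

Section 1 describes the weight spaces and states the results. Section 2 contains the geometry, and
Section 3 completes the proofs. Our results concern $\gs_2$. For higher rank we only have a
conjecture, which is stated at the end.

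\section{Weyl modules and symmetric powers}

\subsection{Notation}

We work over $\CC$. Throughout, $A$ is a finitely generated commutative algebra with an augmentation
$\epsilon:A\to\CC$, and $A_+=\ker\epsilon$. The corresponding point of $\Spec A$ is denoted by $0$.

We write $S^k(A)=(A^{\otimes k})^{\Sigma_k}$ for the algebra of functions on the $k$-th symmetric power
of $\Spec A$. We write $\m_k\subset S^k(A)$ for the maximal ideal of the point $(0,\dots,0)$, and
$e_k(A)$ for the multiplicity of $S^k(A)$ at $\m_k$. The symbol $\Sym^l$ is reserved for symmetric
powers of vector spaces and vector bundles. For $a\in A$ put
$$p(a)=\sum_{i=1}^k 1^{\otimes(i-1)}\otimes a\otimes 1^{\otimes(k-i)}\in S^k(A).$$

\begin{lem}\label{pbw}
The map
$$\bigoplus_{l=0}^{k}\Sym^l(A_+)\to S^k(A),\qquad a_1\cdots a_l\mapsto p(a_1)\cdots p(a_l),$$
is an isomorphism of vector spaces. The same holds for vector bundles of augmented commutative
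algebras. In particular, the elements $p(a)$ with $a\in A_+$ generate the ideal $\m_k$.
\end{lem}

\begin{proof}
Decompose $S^k(A)$ according to the number of tensor factors that lie in $A_+$, the other factors
being $1$. The product $p(a_1)\cdots p(a_l)$ is a nonzero multiple of the symmetrization of
$a_1\otimes\dots\otimes a_l\otimes 1^{\otimes(k-l)}$, plus terms with fewer such factors.
So the map is triangular with invertible diagonal.
\end{proof}

\subsection{Weight spaces}

Let $e,h,f$ be the standard basis of $\gs_2$.

\begin{defn}\cite{CP}\cite{FL}
The {\em Weyl module} $W^A(n)$ is the $\gs_2\otimes A$-module with one generator $w$ and the relations
$$(e\otimes a)w=0,\qquad (h\otimes a)w=n\,\epsilon(a)w,\qquad (f\otimes 1)^{n+1}w=0\qquad (a\in A).$$
The eigenspace of $h\otimes 1$ with eigenvalue $m$ is denoted by $W^A(n)^m$.
\end{defn}

Put $DH_n(A)=A^{\otimes n}/\m_nA^{\otimes n}$. By \cite{FL}, in the form given in
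\cite[Theorem 2]{L}, we have
$$W^A(n)\cong\left((\CC^2)^{\otimes n}\otimes DH_n(A)\right)^{\Sigma_n}.$$
Hence for $n=k+j$ the space $W^A(n)^{n-2k}$ is the space of $\Sigma_k\times\Sigma_j$-invariants in
$DH_n(A)$. By Lemma~\ref{pbw} it is the algebra
\begin{equation}\label{Q}
Q_{k,j}=\left(S^k(A)\otimes S^j(A)\right)\big/\left(p(a)\otimes 1+1\otimes p(a)\ :\ a\in A_+\right).
\end{equation}
Two properties are immediate:
\begin{equation}\label{sym}
Q_{k,j}\cong Q_{j,k},\qquad Q_{k,0}=\CC .
\end{equation}

Let $a\in A_+$. The $n$ copies of $a$ in $A^{\otimes n}$ are the roots of a monic polynomial of degree $n$
whose other coefficients lie in $\m_n$. So their $n$-th powers vanish in $DH_n(A)$. Polarizing, we obtain
\begin{equation}\label{trunc}
DH_n(A)=DH_n(A/A_+^n).
\end{equation}

\subsection{Main results}

The marked point is a {\em Du Val point} if the completion of $A$ at $A_+$ is isomorphic to
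$\CC[[x,y]]^\Gamma$ for a nontrivial finite subgroup $\Gamma\subset SL_2(\CC)$.

\begin{thm}\label{tweyl}
At a Du Val point, for all $n,k\ge 0$ we have
$$\dim W^A(n)^{n-2k}=\binom{n}{k}^2 .$$
Hence $\dim W^A(n)=\binom{2n}{n}$, and $W^A(n)\cong\bigwedge^n(\CC^2\otimes\CC^n)$ as a module over
$\gs_2\otimes 1$.
\end{thm}

\begin{thm}\label{ths}
At a Du Val point, for all $k\ge 1$ and $j\ge 0$ we have
$$\dim S^k(A)/\m_k^{j+1}=\binom{k+j}{k}^2,\qquad e_k(A)=\binom{2k}{k}.$$
If $A=\CC[x,y]^\Gamma$ is graded by degree, then $S^k(A)/\m_k^{j+1}$ and $W^A(k+j)^{j-k}$ have the same
Hilbert series.
\end{thm}

\begin{thm}\label{tchar}
Let $\Spec A$ be a normal surface. The marked point is a Du Val point if and only if
$e_k(A)=\binom{2k}{k}$ for all $k\ge 1$.
\end{thm}

\begin{ex}
For $k=1$ the two spaces compared in Theorem~\ref{ths} are both $A/A_+^{j+1}$, of dimension $(j+1)^2$.
This is the description of the second weight space given in \cite[Example 1]{L}.
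Theorem~\ref{ths} extends the link with Hilbert--Samuel functions to every weight.
\end{ex}

The dimensions in Theorems~\ref{tweyl} and~\ref{ths} depend only on the completion of $A$.
So in their proofs we take $A=\CC[x,y]^\Gamma$.

\section{Equivariant Hilbert schemes}

\subsection{The variety $Y$}

Fix $k\ge 1$. Let $Y$ be the scheme of $\Gamma$-stable ideals $J\subset\CC[x,y]$ such that
$$\CC[x,y]/J\cong\CC\oplus\CC[\Gamma]^{\oplus k}\qquad\mbox{as $\Gamma$-modules.}$$
The extra trivial summand is essential: it will make the punctual locus the zero scheme of a regular
section of a vector bundle.

We recall the description of $Y$ as a quiver variety. Let $I$ be the vertex set of the McKay graph,
with $0\in I$ corresponding to the trivial representation. Let $H$ be the set of its edges, each taken
with both orientations $s(h)\to t(h)$. The Cartan form on $\ZZ^I$ is
$$(u,u')=2\sum_{a\in I}u_au'_a-\sum_{h\in H}u_{s(h)}u'_{t(h)}.$$
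It is even and positive semidefinite, with radical $\ZZ\delta$, where $\delta_a$ is the dimension of the
$a$-th irreducible representation. Let $\alpha_0$ be the basis vector at the vertex $0$.

Take an $I$-graded vector space $E$ of dimension $v=k\delta+\alpha_0$ and put
$$G=\prod_{a\in I}GL(E_a),\qquad
\R=\bigoplus_{h\in H}\Hom(E_{s(h)},E_{t(h)})\oplus E_0\oplus E_0^* .$$
Points of $\R$ are written as $(B,\iota,\kappa)$. Let $\g$ be the Lie algebra of $G$ and let
$\mu:\R\to\g^*$ be the moment map. Let $U\subset\R$ be the open set where $\iota$ generates $E$ under the
maps $B_h$. We use the following standard facts.

\begin{enumerate}
\item Along $\mu^{-1}(0)\cap U$ the map $\mu$ is a submersion, $G$ acts freely, and $\kappa=0$.
The quotient $(\mu^{-1}(0)\cap U)/G$ is $Y$. Under this identification $E_0$ becomes
$(\CC[x,y]/J)^\Gamma$ and $\iota$ becomes $1$. A path from $0$ to $0$ acts as multiplication by
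an element of $A$ (\cite[Chapters 2--4]{N2}).
\item The variety $Y$ is smooth and symplectic of dimension $2v_0-(v,v)=2k$ (\cite{N1}), and it is connected
(\cite{CB}).
\item The locus of ideals supported at the origin is Lagrangian, so it has dimension $k$ (\cite{N1}).
\end{enumerate}

Let $\B$ be the vector bundle on $Y$ with fibers $(\CC[x,y]/J)^\Gamma$. It has rank $k+1$ and is a
quotient algebra of $A\otimes\O_Y$. The group $\Gamma$ acts freely away from the origin, and the
colength of $J$ is not divisible by $|\Gamma|$. So every $J$ vanishes at the origin. As $Y$ is reduced,
$\epsilon$ descends to an augmentation of $\B$. Thus
$$\B=\O_Y\oplus\B^+,$$
where the ideal $\B^+$ is a vector bundle of rank $k$ generated by $A_+$. Let $\tr:\B^+\to\O_Y$ be the
trace of multiplication on $\B^+$.

The support cycle of the $A$-module $\B^+$ defines a morphism
$$\pi:Y\to\Spec S^k(A),\qquad \pi^*p(a)=\tr(a)\quad (a\in A_+).$$
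It is proper, because the Hilbert--Chow morphism factors through it. It is bijective over the
configurations of $k$ distinct points different from $0$, hence birational. Since $S^k(A)$ is normal,
\begin{equation}\label{fun}
H^0(Y,\O_Y)=S^k(A).
\end{equation}
The dilations of $\CC^2$ act on $Y$ and $\B$. All spaces of sections below are graded by this action,
and their graded pieces are finite-dimensional.

\subsection{A vanishing theorem}

\begin{prop}\label{van}
For every $N\ge 0$ we have $H^i(Y,\B^{\otimes N})=0$ for $i>0$, and the natural map
$S^k(A)\otimes A^{\otimes N}\to H^0(Y,\B^{\otimes N})$ is surjective.
\end{prop}

\begin{proof}
Put $T_r=\bigwedge^r\g\otimes E_0^{\otimes N}$. The main step is to show that, for all $r$,
restriction gives an isomorphism
\begin{equation}\label{quant}
H^\bullet(\R,\O\otimes T_r)^G\cong H^\bullet(U,\O\otimes T_r)^G .
\end{equation}

{\em The strata.} For $0\le d\le v$ let $S_d\subset\R$ be the set where the subspace generated by
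$\iota$ has dimension $v-d$. Put $|d|=\sum d_a$. The sets $U_m=\bigcup_{|d|\le m}S_d$ are open, and
$U_0=U$. So it suffices to prove, for $d\ne 0$, that the local cohomology of $\O\otimes T_r$ along $S_d$
has no $G$-invariants.

Fix a decomposition $E=E'\oplus E''$ with $\dim E''=d$. Let $\lambda$ be the one-parameter subgroup of $G$
that acts with weight $0$ on $E'$ and weight $1$ on $E''$. It defines gradings
$$\R=\R_{-1}\oplus\R_0\oplus\R_1,\qquad \g=\g_{-1}\oplus\g_0\oplus\g_1 .$$
The stabilizer $P\subset G$ of $E'$ has Lie algebra $\g_{-1}\oplus\g_0$. The space $\R_{-1}\oplus\R_0$
consists of the triples for which $E'$ is $B$-stable and contains $\iota$. Let $\R_0^\circ\subset\R_0$ be the
open set where $\iota$ generates $E'$, and put $S=\R_{-1}\times\R_0^\circ$.

The map $G\times_PS\to U_{|d|}$ is proper and injective, with image $S_d$. It is also an immersion. Indeed, at
a point of $S$ the kernel of the infinitesimal action $\g_1\to\R_1$ consists of the maps $E'\to E''$
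that commute with $B$ and kill $\iota$. Such a map is zero because $\iota$ generates $E'$.
So $S_d\cong G\times_PS$ is smooth, and its normal bundle $\mathcal N$ fits into a
$\lambda$-equivariant exact sequence on $S$:
$$0\to\g_1\otimes\O_S\to\R_1\otimes\O_S\to{\mathcal N}|_S\to 0 .$$

{\em The weights.} The only nonzero local cohomology sheaf of $\O\otimes T_r$ along $S_d$ has an
exhaustive increasing filtration with quotients
$${\mathcal F}_l=\det{\mathcal N}\otimes\Sym^l{\mathcal N}\otimes T_r,\qquad l\ge 0.$$
The space $H^\bullet(S_d,{\mathcal F}_l)^G$ is computed by the cohomology of $P$ with coefficients in
$H^\bullet(S,{\mathcal F}_l)$. Therefore it is built from subquotients of the $\lambda$-invariant part of
\begin{equation}\label{wts}
\textstyle\bigwedge^\bullet\g_{-1}^*\otimes H^\bullet(S,{\mathcal F}_l).
\end{equation}

Cover $S$ by products of $\R_{-1}$ with affine open subsets of $\R_0^\circ$. Functions on these sets have
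nonnegative weights. So do $\bigwedge^\bullet\g_{-1}^*$, $E_0^{\otimes N}$ and the sections of
$\Sym^l{\mathcal N}$. The line bundle $\det{\mathcal N}$ has a generator of weight $\dim\R_1-\dim\g_1$.
The weights of $\bigwedge^r\g$ are at least $-\dim\g_1$. Hence all weights in \eqref{wts} are at least
$$\eta=\dim\R_1-2\dim\g_1=d_0-(v-d,d)=d_0+(d,d)-(\alpha_0,d).$$

We claim that $\eta>0$. If $d_0=0$, then $d\notin\ZZ\delta$, so $(d,d)>0$, and also $(\alpha_0,d)\le 0$.
If $d_0>0$, write
$$\eta=d_0-1+\tfrac12(d,d)+\tfrac12(d-\alpha_0,d-\alpha_0).$$
The last two terms are nonnegative integers. They do not both vanish, because $\alpha_0\notin\ZZ\delta$.
This proves the claim. So \eqref{wts} has no invariants, and \eqref{quant} follows.

{\em Conclusion.} On $U$ the Koszul complex of $\mu$ resolves the structure sheaf of
$\mu^{-1}(0)\cap U$. By \eqref{quant}, the cohomology of $\B^{\otimes N}$ is computed by the complex
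$(\CC[\R]\otimes T_\bullet)^G$, which lies in cohomological degrees $\le 0$. So the higher cohomology vanishes, and
$H^0(Y,\B^{\otimes N})$ is a quotient of $(\CC[\R]\otimes E_0^{\otimes N})^G$.

By the first fundamental theorem for quivers \cite{LP}, the last space is spanned over $\CC[\R]^G$ by the
tensors $w_1\iota\otimes\dots\otimes w_N\iota$, where the $w_i$ are paths from $0$ to $0$. On $Y$ the
invariants restrict to elements of $S^k(A)$ by \eqref{fun}, and these tensors restrict to images of elements
of $A^{\otimes N}$.
\end{proof}

The splitting $\B=\O_Y\oplus\B^+$ is compatible with $A=\CC\oplus A_+$. So Proposition~\ref{van} also applies to
any tensor product of symmetric and exterior powers of $\B$ and $\B^+$. Such a bundle has no higher cohomology.
Its sections are spanned over $S^k(A)$ by the same tensor construction applied to $A$ and $A_+$.

\subsection{Two complete intersections}

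Fix $j\ge 0$. The bundle of algebras $S^j(\B)=(\B^{\otimes j})^{\Sigma_j}$ defines a scheme
$$X=\Spec_Y S^j(\B),$$
which is finite and flat over $Y$. In particular $X$ is Cohen--Macaulay of pure dimension $2k$.
For $t\in\{0,1\}$ consider the $\O_Y$-linear map
$$\sigma_t:\B^+\to S^j(\B),\qquad \sigma_t(a)=\tr(a)+t\,p(a).$$
It is a section of the pullback of $(\B^+)^*$ to $X$. Let $X_t\subset X$ be its zero scheme.

Let $Z\subset Y$ be the zero scheme of $\tr$. By Lemma~\ref{pbw} its ideal is $\I=\m_k\O_Y$, so $Z$ is the
scheme-theoretic fiber of $\pi$ over $(0,\dots,0)$. It is projective of dimension $k$, and is cut out by $k$
equations in a smooth variety of dimension $2k$. Hence it is a local complete intersection with
\begin{equation}\label{conormal}
\I^l/\I^{l+1}\cong\Sym^l\B^+|_Z,\qquad \omega_Z\cong(\det\B^+)^{-1}|_Z .
\end{equation}
The second formula uses the triviality of $\omega_Y$. Note that $X_0=X\times_YZ$.

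\begin{prop}\label{koszul}
For $t\in\{0,1\}$ we have $H^i(X_t,\O)=0$ for $i>0$, and $H^0(X_t,\O)$ is the cokernel of
$$H^0(Y,\B^+\otimes S^j(\B))\to H^0(Y,S^j(\B)),\qquad a\otimes F\mapsto\sigma_t(a)F .$$
The spaces $H^0(X_1,\O)$ and $H^0(X_0,\O)=H^0(Z,S^j(\B))$ are finite-dimensional and have the same
Hilbert series.
\end{prop}

\begin{proof}
A closed point of $X$ consists of an ideal $J\in Y$, with $\pi(J)=(P_1,\dots,P_k)$, and an unordered
$j$-tuple $(P'_1,\dots,P'_j)$ of elements of the set $\{0,P_1,\dots,P_k\}$. The value of $\sigma_t(a)$ there is
$$\sum_{i=1}^k a(P_i)+t\sum_{l=1}^j a(P'_l).$$
Suppose that some $P_i$ differs from $0$. Choose $a\in A_+$ equal to $1$ at $P_i$ and to $0$ at the other points of this
set. Then the value is a positive integer. So $X_t$ lies set-theoretically over $Z$. It is therefore
projective and has codimension at least $k$ in $X$.

As $X$ is Cohen--Macaulay, $\sigma_t$ is a regular section. Thus the direct image of $\O_{X_t}$ on $Y$ is
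resolved by the Koszul complex with terms
$$\K_r=\textstyle\bigwedge^r\B^+\otimes S^j(\B),\qquad 0\le r\le k .$$
These terms have no higher cohomology by Proposition~\ref{van}. It follows that $H^i(X_t,\O)=0$ for $i>0$
and that $H^0(Y,\K_\bullet)$ is a resolution of $H^0(X_t,\O)$. The differentials preserve the grading, and the
terms do not depend on $t$. This gives the equality of Hilbert series.
\end{proof}

On $X$ the $j$ points are forced to lie in the subscheme defined by $J$, whereas in \eqref{Q} they are
free. The next statement shows that this constraint costs nothing.

\begin{prop}\label{ident}
There is an isomorphism of graded algebras $Q_{k,j}\cong H^0(X_1,\O)$.
\end{prop}

\begin{proof}
Let $L\subset S^k(A)\otimes S^j(A)$ be the ideal in \eqref{Q}. By Proposition~\ref{van} the homomorphism
$$\varphi:S^k(A)\otimes S^j(A)\to H^0(Y,S^j(\B))$$
is surjective, and the image of the map in Proposition~\ref{koszul} for $t=1$ is $\varphi(L)$. So we have to
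show that $\ker\varphi\subset L$.

By Lemma~\ref{pbw} there is a unique $\O_Y$-linear map $\tau:S^j(\B)\to\O_Y$ such that
$$\tau\left(p(a_1)\cdots p(a_l)\right)=(-1)^l\,\tr(a_1)\cdots\tr(a_l)\qquad (0\le l\le j)$$
for local sections $a_i$ of $\B^+$. In the same way there is a unique $S^k(A)$-linear map
$\tau_A:S^k(A)\otimes S^j(A)\to S^k(A)$ such that
$$\tau_A\left(1\otimes p(a_1)\cdots p(a_l)\right)=(-1)^l\,p(a_1)\cdots p(a_l)\qquad (0\le l\le j)$$
for $a_i\in A_+$. Under the identification \eqref{fun} we have $\tau\circ\varphi=\tau_A$.

Since $1\otimes p(a)\equiv-p(a)\otimes 1$ modulo $L$, every $F\in S^k(A)\otimes S^j(A)$ satisfies
$$F\equiv\tau_A(F)\otimes 1\pmod L .$$
If $\varphi(F)=0$, then $\tau_A(F)=0$, and hence $F\in L$.
\end{proof}

\section{Explicit results}

\subsection{Weight multiplicities}

\begin{proof}[Proof of Theorem~\ref{tweyl}]
For $k\ge 1$ let $\PP={\rm Proj}_Z\,\Sym(\B|_Z)$. It is a projective local complete intersection of pure
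dimension $2k$. The Euler characteristic
$$D_k(j)=\chi(\PP,\O(j)),\qquad j\in\ZZ,$$
is a polynomial in $j$ of degree at most $2k$. For $j\ge 0$ the derived direct image of $\O(j)$ on $Z$ is
$\Sym^j\B|_Z\cong S^j(\B)|_Z$. So Propositions~\ref{koszul} and~\ref{ident} give
\begin{equation}\label{pol}
D_k(j)=\dim H^0(Z,S^j(\B))=\dim Q_{k,j}\qquad (j\ge 0).
\end{equation}
The fibers of $\PP\to Z$ are projective spaces of dimension $k$, so
\begin{equation}\label{zeros}
D_k(j)=0\qquad (-k\le j\le -1).
\end{equation}
By \eqref{conormal} and $\det\B=\det\B^+$, the dualizing sheaf of $\PP$ is
$$\omega_\PP\cong\omega_Z\otimes\det\B\otimes\O(-k-1)\cong\O(-k-1).$$
As $\dim\PP$ is even, Serre duality gives
\begin{equation}\label{serre}
D_k(-k-1-j)=D_k(j).
\end{equation}

The polynomial
$$b_k(j)=\left(\frac{(j+1)(j+2)\cdots(j+k)}{k!}\right)^2$$
has degree $2k$ and also satisfies \eqref{zeros} and \eqref{serre}. We prove $D_k=b_k$ by induction on $k$.
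By \eqref{sym} and \eqref{pol} we have $D_k(0)=1=b_k(0)$. For $1\le j<k$ the same formulas and the induction
hypothesis give
$$D_k(j)=D_j(k)=\binom{k+j}{j}^2=b_k(j).$$
Together with \eqref{zeros} and \eqref{serre}, this shows that $D_k$ and $b_k$ agree at the $3k$ integers
$-2k,\dots,k-1$. Since $3k>2k$, the two polynomials coincide.

Thus $\dim W^A(n)^{n-2k}=\dim Q_{k,n-k}=\binom{n}{k}^2$ for $0\le k\le n$. For $k>n$ both sides are zero.
The corresponding weight space of $\bigwedge^n(\CC^2\otimes\CC^n)$ is
$\bigwedge^{n-k}\CC^n\otimes\bigwedge^k\CC^n$, which has the same dimension.
\end{proof}

\begin{crl}
The formulas of Theorem~\ref{tweyl} also hold at the origin for the pair of planes
$A=\CC[x,y,z]/(xy)$ and for the Whitney umbrella $A=\CC[x,y,z]/(z^2-x^2y)$.
\end{crl}

\begin{proof}
For $N\ge\max(n,3)$ these algebras agree modulo $A_+^n$ with those of the Du Val singularities
$xy=z^N$ and $z^2=x^2y+y^N$. Apply \eqref{trunc}.
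\end{proof}

\begin{crl}\label{wreath}
Let $0\le k\le n/2$. Regard the irreducible representation of $\Sigma_n$ of shape $(n-k,k)$ as a representation of
$\Gamma^n\rtimes\Sigma_n$. Its multiplicity in the coinvariant algebra of this group acting on $(\CC^2)^n$ is
$$\binom{n}{k}^2-\binom{n}{k-1}^2 .$$
\end{crl}

\begin{proof}
The $\Gamma^n$-invariant part of the coinvariant algebra is $DH_n(A)$. By Young's rule the multiplicity is
$\dim Q_{k,n-k}-\dim Q_{k-1,n-k+1}$, where the second term is omitted for $k=0$.
\end{proof}

\begin{rem}
For $\Gamma=\{\pm1\}$, Gordon's quotient \cite{G} is the permutation representation on $(\ZZ/(2n+1))^n$
twisted by the determinant. It has the multiplicities of Corollary~\ref{wreath}. So the excess of the
type $B$ coinvariants over $(2n+1)^n$ contains none of these representations.
\end{rem}

\subsection{Hilbert--Samuel functions}

\begin{proof}[Proof of Theorem~\ref{ths}]
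Write $\m=\m_k$ and $F^l=H^0(Y,\I^l)$. By \eqref{fun} this is an ideal of $S^k(A)$, and it contains $\m^l$.

Tensor the Koszul resolution of $\O_Z$ with $\Sym^l\B^+$. By Proposition~\ref{van} its terms have no higher
cohomology, so $H^0(Z,\Sym^l\B^+)$ is a quotient of $H^0(Y,\Sym^l\B^+)$. The latter is spanned over $S^k(A)$ by
$\Sym^l(A_+)$. In view of \eqref{conormal}, this means that the map
$$\m^l\to H^0(Y,\I^l/\I^{l+1})=H^0(Z,\Sym^l\B^+)$$
is surjective. Consequently
$$F^l=\m^l+F^{l+1},\qquad F^l/F^{l+1}\cong H^0(Z,\Sym^l\B^+).$$

Since $\pi$ is proper, $\bigoplus_lF^l$ is a finite module over the Rees algebra $\bigoplus_l\m^l$
(\cite[3.3.2]{EGA}). So there is a constant $c$ with $F^N\subset\m^{N-c}$ for all $N\ge c$. Iterating the
first equality above gives $F^l=\m^l$.

Therefore $S^k(A)/\m^{j+1}$ has the same Hilbert series as
$$\bigoplus_{l=0}^jH^0(Z,\Sym^l\B^+)\cong H^0(Z,S^j(\B)).$$
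By Propositions~\ref{koszul} and~\ref{ident} this is the Hilbert series of $Q_{k,j}$. The dimension is
$\binom{k+j}{k}^2$ by Theorem~\ref{tweyl}. Its leading term in $j$ is $j^{2k}/(k!)^2$, so the multiplicity is
$(2k)!/(k!)^2$.
\end{proof}

\subsection{Other surface singularities}

\begin{proof}[Proof of Theorem~\ref{tchar}]
One implication is part of Theorem~\ref{ths}. For the other, suppose that $e_1(A)=2$ and that the point is
not Du Val. We shall find $k$ with $e_k(A)>\binom{2k}{k}$.

A normal surface singularity of multiplicity two is a hypersurface, so
$$\widehat A=\CC[[x,y,z]]/(z^2-g(x,y))$$
with $g$ reduced. The curve singularity $g=0$ is not simple. By the classification of simple curve singularities
(\cite[II.8]{BHPV}), in suitable coordinates $g\in(x,y)^4$ or $g\in(x,y^2)^3$. In the first case give
$x,y,z$ the weights $1,1,2$ and put $c=2$. In the second case give them the weights $2,1,3$ and put $c=1$.

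In both cases $z^2$ occurs in the initial form of the equation. So the associated graded ring of the weight
filtration on $\widehat A$ has Hilbert series
$$1+\frac{c\,q}{(1-q)^2}.$$
Choose a topological basis $a_1,a_2,\dots$ of the maximal ideal adapted to this filtration, with orders
$d_1\le d_2\le\cdots$. Each positive integer $s$ occurs exactly $cs$ times in this sequence.

Let $R$ be the completion of $A^{\otimes k}$ at $(0,\dots,0)$, with the tensor product filtration $R_{\ge N}$.
Then
$$\dim R/R_{\ge N}\sim c^kN^{2k}/(2k)!\,.$$
The algebra $A^{\otimes k}$ has rank $k!$ over $S^k(A)$, so the ideal $\m_kR$ has multiplicity $k!\,e_k(A)$.

This ideal is generated by finitely many of the elements $p(a_l)$. Hence $2k$ general linear combinations
$g_1,\dots,g_{2k}$ of them generate a reduction of it. After Gaussian elimination we may assume that $g_i$ involves
only $p(a_l)$ with $l\ge i$. Then $g_i\in R_{\ge d_i}$.

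Let $N$ be divisible by $d_1,\dots,d_{2k}$. The parameter ideal generated by the $g_i^{N/d_i}$ has multiplicity
$k!\,e_k(A)\prod_i(N/d_i)$. Its $r$-th power lies in $R_{\ge Nr}$, so this multiplicity is at least $c^kN^{2k}$.
Therefore
\begin{equation}\label{bezout}
k!\,e_k(A)\ge c^k\,d_1d_2\cdots d_{2k}.
\end{equation}

If $c=2$, take $k=2$. Then \eqref{bezout} gives $e_2(A)\ge 8>\binom42$.

If $c=1$, take $s$ divisible by $4$ and $k=s(s+1)/4$. The right side of \eqref{bezout} is $1^12^2\cdots s^s$.
The formulas of Glaisher--Kinkelin and Stirling give, for $s\to\infty$ and a constant $C>0$,
$$1^12^2\cdots s^s\sim C\,s^{2k+1/12}\exp(-s^2/4),$$
$$\frac{(2k)!}{k!}\sim\sqrt2\,(4k)^k\exp(-k)\sim\sqrt2\,s^{2k}\exp\left(\tfrac18-s^2/4\right).$$
The ratio of the two expressions grows like $s^{1/12}$. So $e_k(A)>\binom{2k}{k}$ for large $s$.
\end{proof}

\begin{rem}
Theorem~\ref{tchar} concerns symmetric powers. We do not know whether the dimensions of the Weyl modules alone
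characterize Du Val points.
\end{rem}

\subsection{Higher rank}

The Weyl module of $\gs_r\otimes A$ with highest weight $n\omega_1$ is
$((\CC^r)^{\otimes n}\otimes DH_n(A))^{\Sigma_n}$, see \cite[Theorem 2]{L}.
Theorem~\ref{tweyl} suggests the following analog of Haiman's $(n+1)^{n-1}$ theorem.

\begin{cnj}\label{cnn}
At a Du Val point this module is isomorphic to $\bigwedge^n(\CC^r\otimes\CC^n)$ as a representation of
$\gs_r\otimes 1$. In particular, $\dim DH_n(A)=n^n$.
\end{cnj}

We have proved the conjecture on the weight spaces with at most two nonzero coordinates, and not in general. The
obstacle is in Proposition~\ref{ident}. With three or more groups of points, the relations no longer force each of
the remaining groups to lie in the subscheme defined by $J$.

\end{document}
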